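\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{On the reducibility type of trinomials of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Schinzel predicts that a trinomial $x^n+Ax^m+B$ over a number
field, with $(n,m)=1$ and $n$ large, is reducible only if it has a linear or
quadratic factor. We prove this for all trinomials $x^n+Ax+B$ of height at most
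$\exp(n^c)$, where $c>0$ depends only on the degree of the field. The same holds
for all $m$ up to $n^{1-o(1)}$ as $c\to0$, and for every $m$ under a mild
condition on the coefficients. The main tool is a theorem on polynomials
$x^nP(x)+Q(x)$. Under two non-degeneracy conditions, their non-cyclotomic part
is irreducible once $n$ exceeds a polynomial in the degrees and the logarithmic
height of $P$ and $Q$. Earlier bounds were doubly exponential in the logarithmic
height.
\end{abstract}
\maketitle

\section{Introduction}

Following Bremner and Ulas~\cite{BU}, we call the list of degrees of the
irreducible factors of a polynomial, in increasing order, its {\it reducibility
type}. For instance the trinomial
\[ x^{14}+4x+3=(x+1)(x^3-x^2+1)(x^{10}+x^8-x^7-2x^5-x^3+2x^2+x+3), \]
taken from \cite{SSS}, has type $(1,3,10)$. In \cite{BU} the trinomials
$x^n+Ax^m+B$ of various types are found for $n\le16$, by determining rational
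points on curves of genus at most 2. For large $n$ very few types should
survive. Schinzel~\cite{Sch93} conjectured that over a given number field there
are, up to scaling and substitution of a power of $x$, only finitely many sporadic
reducible trinomials. In particular, if $(n,m)=1$ and $n$ is large, then a
reducible trinomial should have a linear or quadratic factor.

The basic question is how large $n$ must be in terms of the coefficients. It has
been studied for all polynomials $x^nP(x)+Q(x)$ with coprime $P,Q\in\Z[x]$. Let
$D=\deg PQ$, and let $w$ be the sum of the squares of the coefficients of $P$
and $Q$. Leaving aside reciprocal polynomials and the cases that arise from
Capelli's theorem, the non-cyclotomic part is irreducible for $n>n_0(P,Q)$, by
work of Schinzel~\cite{Sch69}. Filaseta, Ford and Konyagin~\cite{FFK} gave a
bound for $n_0$ that is exponential in $w$. Sawin, Shusterman and
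Stoll~\cite{SSS} obtained $(1+D)2^w$ under an extra hypothesis, and asked whether
the truth might be $O(D\log w)$. These results rest on an argument of
Ljunggren~\cite{Lj}, which bounds the number of terms of an auxiliary polynomial
by $w$. That bound is empty once $w>n+1$, and the argument needs a totally real
or CM ground field.

Here we obtain $n_0=(2+D+\log w)^{O(1)}$, and its analogue over every number
field, under two conditions on $P$ and $Q$ (Theorem~\ref{gap}). They hold, for
example, if $P=1$ and $Q$ has a simple root that is not a root of unity. The
consequence for trinomials is as follows. Let $A,B$ be non-zero elements of a
number field $K$, of joint logarithmic height $h$, let $n\ge2m$ be coprime, and
let $C$ be a suitable constant depending only on $[K:\Q]$. If
\[ n/m\ge(3+h+\log n)^C, \]
then $x^n+Ax^m+B$ has reducibility type
\[ (n),\qquad (1,n-1),\qquad (2,n-2)\qquad\mbox{or}\qquad(1,1,n-2), \]
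and the roots of the small factors are roots of unity (Theorem~\ref{tri1}).
Under a mild arithmetic condition on $A$ and $B$, the quotient $n/m$ may be
replaced by $n$ (Theorem~\ref{tri2}). The root $2$ of $x^n-x-(2^n-2)$ shows that
these statements are best possible apart from the value of $C$. We do not prove
Schinzel's conjecture for unrestricted height.

The proof studies the power sums of the roots of a factor. As in the work of
Selmer~\cite{Se} and Ljunggren, we compare roots with their reflections in the
unit circle, but we do so to very high precision (Section~2). Two determinant
arguments then force the power sums to satisfy a short linear recurrence
(Section~3). The first is in the style of Bombieri and Pila~\cite{BP}, the second
in the $p$-adic style of Heath-Brown~\cite{HB}. It follows that the roots of the
factor have constant density among all the roots, and this density turns out to be
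$0$ or $1$ (Section~4).

We write $h(\cdot)$ for the absolute logarithmic Weil height of a number or of an
affine tuple. The height of a polynomial is that of its tuple of coefficients.
Absolute values $|\cdot|_v$ on $\overline\Q$ extend the standard ones on $\Q$.
For $\beta\ne0$ of degree $d$ we use Liouville's inequality
$|\log|\beta|_v|\le d\,h(\beta)$, and Dobrowolski's theorem~\cite{Do}:
\begin{equation}\label{dob}
h(\beta)\gg d^{-1}(\log 3d)^{-3}\qquad\mbox{unless $\beta$ is a root of unity.}
\end{equation}
A polynomial is called {\it cyclotomic} if all its roots are roots of unity.

\section{Roots of polynomials with a large gap}

In Sections 2--4, $K\subset\C$ is a Galois number field, and $P,Q\in K[u]$ are
coprime, with $P(0)Q(0)\neq0$ and $D=\deg PQ\ge1$. Their joint height is $h$. For
coprime positive integers $n,m$ put
\[ f(x)=x^nP(x^m)+Q(x^m),\qquad R=-Q/P,\qquad \nu=n/m,\qquad \ell=2+D+h+\log n. \]
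For a rational function $\Phi$ and a number $u\in\C\setminus\{0\}$ write
$\Phi^*(u)=\overline\Phi(1/u)$ and $u^*=1/\bar u$, so that
$\Phi^*(u^*)=\overline{\Phi(u)}$. We assume:
\begin{enumerate}
\item[(a)] $R(u)R^*(cu)$ is non-constant for every $c\in\C\setminus\{0\}$;
\item[(b)] $D=1$, or $PQ$ has a simple root that is not a root of unity.
\end{enumerate}

Implied constants depend only on $[K:\Q]$. A quantity is {\it moderate} if it is
at most $\ell^{O(1)}$, and a Laurent polynomial is moderate if its height and the
absolute values of its exponents are. We put $W=\lfloor\nu^{c_0}\rfloor$ and
assume $\nu\ge\ell^C$. Here $c_0\le1/10$ is a sufficiently small positive
constant, and $C$ is then chosen sufficiently large. No implied constant depends
on $c_0$ or $C$. Thus $\log W\le\ell$, while every moderate quantity that occurs
is less than $W^{1/100}$.

Let $g\in K[x]$ be any factor of $f$. The {\it points} of $g$ are the numbers
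$u=\alpha^m$, where $\alpha$ runs over the roots of $g$ with multiplicity. There
are at most $2n$ of them. Each satisfies $uP(u)Q(u)\ne0$ and $u^n=R(u)^m$, so that
$|u|_v^\nu=|R(u)|_v$ for every $v$. Summing over the points of $g$, put
\[ \La(\Phi)=\sum\Phi(u),\qquad \La^*(\Phi)=\sum\Phi(u^*)=\overline{\La(\Phi^*)},
\qquad s_k=\La(PQu^k)\in K. \]
Let $c_v$ be the maximum of $1$ and the absolute values of the coefficients of
$P$ and $Q$, multiplied by $D+1$ if $v$ is archimedean. A point is {\it remote}
at $v$ if $|\log|u|_v|\ge1/W$. When $v$ is not mentioned, we mean the absolute
value of $\C$.

\begin{lem}\label{size}
Every point $u$ of $f$ satisfies
\begin{equation}\label{basic}
|P(u)Q(u)|_v\le c_v^2\min(|u|_v,|u|_v^{-1})^{\nu/2}.
\end{equation}
Further:
\begin{enumerate}
\item $h(u)\le2\ell/\nu$, and the tuple $(s_k)_{|k|\le\nu/2}$ has height at most $2\ell$;
\item $\La(u^k)$ has moderate height if $|k|$ is moderate;
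\item if $u$ is remote at $v$, then $|P(u)Q(u)u^k|_v\le e^{-W^2}$ for $|k|\le3W$,
and $u$ is within $e^{-W}$ of a root of $PQ$.
\end{enumerate}
\end{lem}

\begin{proof}
For (\ref{basic}), use $|PQ|_v=|Q|_v^2|u|_v^{-\nu}$ if $|u|_v\ge1$, and
$|PQ|_v=|P|_v^2|u|_v^{\nu}$ otherwise. Statement (1) follows from (\ref{basic})
and the product formula, and (3) from (\ref{basic}) and $\nu\ge W^{10}$. Since
$|P(u)Q(u)|_v\le c_v^2\min(1,|u|_v)$, isolating the leading or the constant
coefficient $a$ of $PQ$ gives $\max(|u|_v,|u|_v^{-1})\le 2c_v^2/|a|_v$, where the
factor $2$ is needed only at archimedean $v$. This gives (2).
\end{proof}

Let $\theta=u\,d/du$, and put
\[ \omega=\nu-\frac{\theta R}{R},\qquad \partial=\frac1\omega\,\theta,\qquad
\partial_*=\frac1{\omega^*}\,\theta,\qquad Z=(PQ)^4\omega^2. \]
Then $\omega^*=\nu+\theta R^*/R^*$, so $\omega^*\ne\omega$ by (a). The polynomial
$Z$ has height $O(\ell)$. The operator $\Phi\mapsto\partial(Z\Phi)$, written in
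terms of $\theta$, has polynomial coefficients divisible by $PQ$. Also
$\partial_*(Z^*\Phi)=-(\partial(Z\Phi^*))^*$.

The points lie on the curve $\Gamma:|u|^\nu=|R(u)|$. Write $u=e^z$, with $z$ taken
modulo $2\pi i$. Let $0<\ep<1/10$ with $1/\ep$ moderate. A {\it box} is a
rectangle $|\Re z|\le\ep$, $y_1\le\Im z\le y_2$, where $[y_1,y_2]$ is at distance
at least $\ep$ from the arguments of the roots of $PQ$. Its two horizontal sides
are its {\it ends}. We always take $y_1,y_2$ at distance at least $\ep/10n$ from
the arguments of the points of $f$. Every interval of length $\ep$ contains such a
number.

On the $\ep/2$-neighbourhood of a box we have
$|u-\gamma|\gg\ep\max(1,|\gamma|)$ for each root $\gamma$ of $PQ$. So there is a
branch $r(z)$ of $\log R(e^z)$ with $|r|$ and $|r'|$ moderate. Put
\[ \zeta=-i(z-r(z)/\nu),\qquad\mbox{so that}\qquad \omega\,dz=i\nu\,d\zeta. \]
The part of $\Gamma$ in the box is an arc joining the two ends, and $\zeta$ maps
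it bijectively to a real interval. The points of $f$ in the box are given by
$n\zeta\in2\pi\Z$. Each occurs once, because $(n,m)=1$ and $\omega\neq0$ on the box.

\begin{lem}\label{schwarz}
On the $\ep/4$-neighbourhood of a box there is a holomorphic function $\tau$, with
$\nu|\tau|$ moderate, such that $\sigma(u)=ue^{\tau}$ satisfies
\[ \sigma(u)=u^*\ \mbox{ on }\Gamma,\qquad
\partial(\Phi\circ\sigma)=(\partial_*\Phi)\circ\sigma. \]
\end{lem}

\begin{proof}
The function $r^*(z)=\overline{r(-\bar z)}$ is a branch of $\log R^*(e^z)$. By the
contraction principle, the equation $-\nu\tau=r(z)+r^*(z+\tau)$ has a unique
solution with $|\tau|\le\ep/4$. It is holomorphic in $z$, and $\nu|\tau|$ is
moderate. On $\Gamma$ the solution is $\tau=-2\Re z$, which gives the first
assertion. Differentiating the equation gives
$\omega(u)\,dz=\omega^*(\sigma)\,d(z+\tau)$, which gives the second.
\end{proof}

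\begin{lem}\label{laurent}
Let $\varphi$ be holomorphic on a box, with $|\varphi|\le X$ throughout and
$|\varphi|\le\delta$ on the ends. Extend it by zero outside the box. Put
\[ \widehat\varphi(j)=\frac1{2\pi i}\int\varphi(z)e^{-jz}dz,\qquad
\varphi_N(u)=\sum_{|j|\le N}\widehat\varphi(j)u^j, \]
integrating upwards along the right side of the box if $j\ge0$, and along the left
side if $j<0$. At each point of $f$ that is not remote, $\varphi_N-\varphi$ and
$\theta(\varphi_N-\varphi)$ are $O(\ep^{-2}(n^2\delta+Xe^{-\ep N/4}))$.
\end{lem}

\begin{proof}
Both inside and outside the box we have
\[ \varphi(z)=\frac1{2\pi i}\oint\frac{\varphi(z')\,dz'}{1-e^{z-z'}}, \]
integrating around the boundary. On the ends, the kernel and its derivative are
$O(n^2/\ep^2)$. The two vertical sides contribute
$\sum_{j\in\Z}\widehat\varphi(j)u^j$, and $|\widehat\varphi(j)|\le Xe^{-\ep|j|}$.
\end{proof}

The next lemma expresses the reflection $u\mapsto u^*$, to high precision, as a
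differential operator with Laurent polynomial coefficients.

\begin{lem}\label{reflect}
Let $L\ge\ell$ be a moderate integer, and $\Delta=\lceil\frac12L\log\nu\rceil$.
There are a non-zero polynomial $\Omega$ of moderate degree with coefficients
$0,\pm1$, a moderate integer $N$, and $\Phi_0,\dots,\Phi_{L-1}\in\C[u^{\pm1}]$ with
exponents in $[-N,N]$, such that
\[ \Big|\,\partial_*^a(Z^*\Omega u^k)\big|_{u^*}
-\sum_{j<L}k^j\,\partial^a(Z\Phi_ju^k)\big|_u\,\Big|\le W^{O(L)}e^{-\Delta} \]
for $a=0,1$, all integers $|k|\le2W$, and all points $u$ of $f$.
\end{lem}

\begin{proof}
Let $N_0=10D\Delta^2$. To a polynomial $\sum_{t<N_0}b_tu^t$ with $b_t\in\{0,1\}$
attach the numbers $\sum_tb_t(t/N_0)^je^{it\arg\gamma}$, where $j<\Delta$ and
$\gamma$ is a root of $PQ$. Since $2^{N_0}>(5N_0e^\Delta)^{2D\Delta}$, there are two
polynomials for which all these numbers agree to within $e^{-\Delta}$. Let $\Omega$
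be their difference. By Taylor's formula,
\begin{equation}\label{Om}
|\Omega(e^z)|\le4e^{-\Delta}\qquad\mbox{whenever}\quad|z-i\arg\gamma|\le1/N_0.
\end{equation}
Let $\ep=1/(10N_0)$ and $N=4\Delta/\ep$. In each gap of length at least $5\ep$
between consecutive values of $\arg\gamma$, place a box whose ends are within $2\ep$
of the ends of the gap. On each box consider
\[ \varphi^{(j)}=\frac{(Z^*\Omega)\circ\sigma}{Z}\cdot\frac{\tau^j}{j!}. \]
Here $|Z|^{-1}\le e^{O(\ell)}\ep^{-4D}\le W^{O(L)}$. So $\varphi^{(j)}$ is at most
$W^{O(L)}$ on the box, and at most $W^{O(L)}e^{-\Delta}$ on its ends by (\ref{Om}).
Let $\Phi_j$ be the sum of the $\varphi^{(j)}_N$ over the boxes.

Case I: $u$ is remote. Every term is at most $e^{-W}$, by Lemma~\ref{size}(3).

Case II: $u$ is not remote and lies in no box. Then $\arg u$ is within $3\ep$ of some
$\arg\gamma$. By (\ref{Om}), Cauchy's inequality and Lemma~\ref{laurent}, the
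numbers $\Omega(u^*)$, $\theta\Omega(u^*)$, $\Phi_j(u)$, $\theta\Phi_j(u)$ are at
most $W^{O(L)}e^{-\Delta}$. Since $|u|^{\pm k}\le e^2$, so is every term.

Case III: $u$ lies in a box. Near that box $|k\tau|\le\nu^{-1/2}$, so
\[ (Z^*\Omega u^k)\circ\sigma=\big((Z^*\Omega)\circ\sigma\big)u^ke^{k\tau}
=Zu^k\Big(\sum_{j<L}k^j\varphi^{(j)}+O(W^{O(L)}e^{-\Delta})\Big). \]
The error is holomorphic, so its derivative obeys the same bound. Now apply
Lemmas~\ref{schwarz} and~\ref{laurent}.
\end{proof}

\section{Power sums of a factor}

\begin{thm}\label{holo}
There are a moderate integer $I\ge1$ and moderate polynomials
$\beta_0,\dots,\beta_I$ over $K$, with $\beta_I\ne0$, such that
\begin{equation}\label{rec}
\sum_{i=0}^I\beta_i(k)s_{k+i}=0\qquad\mbox{for }|k|\le W/3.
\end{equation}
\end{thm}

\begin{proof}
Use Lemma~\ref{reflect} with $L=\lceil\ell\rceil$. Form a matrix with rows indexed
by the pairs $(k,a)$, where $|k|\le W$ and $a=0,1$, and with two kinds of columns:
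\begin{align*}
&k^l\La(\partial^a(Zu^{k+i})), && 0\le l<2L,\quad -N\le i<2N;\\
&k^l\La^*(\partial_*^a(Z^*\Omega u^{k+i})), && 0\le l<L,\quad 0\le i<N.
\end{align*}
The entries lie in $K$. By Lemma~\ref{size}(1), their joint height is $O(L\log W)$.

Suppose that these $7LN$ columns are independent, and take a non-zero minor of full
size. Its height is $O(L^2N\log W)$. By Lemma~\ref{reflect}, each of the $LN$
columns of the second kind differs from a complex linear combination of columns of
the first kind by at most $W^{O(L)}e^{-\Delta}$ in each entry. So the minor has
absolute value at most $W^{O(L^2N)}e^{-\Delta LN}$. Liouville's inequality gives
$\Delta\ll L\log W$, that is, $\log\nu\ll c_0\log\nu$. This is false for small $c_0$.

The columns are therefore dependent over $K$, and by Cramer's rule there is a
relation of moderate height. Let $\mathcal D$ be the ring of operators
$\sum a_{il}u^i\theta^l$ with $a_{il}\in K$, $i\in\Z$, $l\ge0$. Call an operator
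moderate if its order, its exponents and its height are. As $\theta u^k=ku^k$, we
have found moderate $\cA,\cB\in\mathcal D$, not both zero, with
\begin{equation}\label{AB}
\La(\partial^aZ\cA u^k)=\La^*(\partial_*^aZ^*\cB u^k)\qquad(|k|\le W,\ a=0,1).
\end{equation}
It suffices to find a moderate $\cE\in\mathcal D\setminus\{0\}$, with coefficients
divisible by $PQ$, such that $\La(\cE u^k)=0$ for $|k|\le W/2$. If $\cB=0$, take
$\cE=Z\cA$. If $\cA=0$, conjugate (\ref{AB}) with $a=0$ and change the sign of $k$.

Otherwise, let $b$ be a moderate integer bounding the orders and the absolute values
of the exponents of the operators $Z^*\cB$ and $\partial_*Z^*\cB$. We seek
$\cC_0,\cC_1\in\mathcal D$, with orders and exponents in $[0,4b)$, such that
\[ Z^*\cB\,\cC_0=\partial_*Z^*\cB\,\cC_1. \]
These are at most $30b^2$ linear equations in $32b^2$ unknowns, so there is a
non-trivial moderate solution. Leading coefficients with respect to $\theta$
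multiply under composition. Hence $\cC_0$ and $\cC_1$ are both non-zero, their orders
differ by 1, and their leading coefficients are $\lambda/\omega^*$ and $\lambda$ for
some $\lambda\neq0$. Put
\[ \cE=Z\cA\,\cC_0-\partial Z\cA\,\cC_1. \]
By (\ref{AB}), $\La(\cE u^k)=0$ for $|k|\le W/2$. The leading coefficient of $\cE$ is
that of $Z\cA$ multiplied by $\lambda(1/\omega^*-1/\omega)$, which is not zero.
\end{proof}

Bell, Nguyen and Zannier~\cite{BNZ} showed that a $D$-finite power series is
rational if the heights of its coefficients grow slowly enough. We need a
quantitative statement of this kind for a finite sequence.

\begin{thm}\label{const}
There are a non-zero moderate polynomial $\phi\in K[u]$, divisible by $PQ$, and a
moderate integer $k_0$, such that
\[ t_k:=\La(\phi u^k)=0\qquad\mbox{for }k_0<|k|\le\sqrt W. \]
\end{thm}

\begin{proof}
We may suppose that the coefficients of the $\beta_i$ are algebraic integers. Choose
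a moderate integer $J$ with $\frac12(J-1)\log2>2\ell+\log IJ$, and let $N=I^2J$. Put
\[ \mathbf v_k=(s_k,\dots,s_{k+N-1})^T,\qquad \mathbf y_k=(s_k,\dots,s_{k+I-1})^T,
\qquad b(\kappa)=\prod_{i<N}\beta_I(\kappa+i). \]
We consider only integers $k$ with $|k|\le W/4$ and $b(k)\ne0$. Iterating (\ref{rec})
gives $\mathbf v_k=M(k)\mathbf y_k$, where $M(\kappa)$ is an $N\times I$ matrix, and
the entries of $bM$ are polynomials of moderate degree with integral coefficients.

Given $k_1$, there is a moderate prime $q$ coprime to $b(k_1)$, since $b(k_1)$ has
moderate height. We claim that the $\mathbf v_k$ with $k\equiv k_1\pmod q$ span a
space of dimension less than $IJ$. At each place above $q$ we can expand
$M(k)=\sum_jM_j(k-k_1)^j$ with integral matrices $M_j$. Take a minor of size $IJ$
formed from such vectors $\mathbf v_k$, and expand it by multilinearity in the columns
of the $M_j$. A non-zero term uses distinct columns, and each $M_j$ has only $I$ of
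them. So each term contains the factor $q^{IJ(J-1)/2}$. If the minor were not zero,
the product formula and Lemma~\ref{size}(1) would give
$\frac12(J-1)\log q\le2\ell+\log IJ$. This proves the claim.

Thus our integers $k$ are covered by a moderate number of residue classes $c$, and on
each class $\mathbf v_k$ lies in a subspace $U_c\subset K^N$ of dimension less than
$IJ$. Put
\[ V_c=\{\mathbf y\in K(\kappa)^I:\ M(\kappa)\mathbf y\in U_c\otimes K(\kappa)\}. \]
The sum of all the $V_c$ is already the sum of at most $I$ of them. Let $U$ be the sum
of the corresponding $U_c$. Then $\dim U<N$, and $MV_c\subset U\otimes K(\kappa)$ for
every $c$. The linear equations defining $V_c$ have moderate degree in $\kappa$, so
their rank drops at only a moderate number of values of $\kappa$. At every other $k$
in the class $c$, the vector $\mathbf y_k$ is the value at $k$ of an element of $V_c$,
and hence $\mathbf v_k\in U$.

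The vectors $\mathbf v_k$ that lie in $U$ are killed by a non-zero linear form of
moderate height. This gives a moderate $\phi\ne0$, divisible by $PQ$, such that
$t_k\ne0$ for only a moderate number $E$ of integers $|k|\le W/4$.

It remains to locate the exceptions, and for this we use the Frobenius congruence.
Suppose $t_k\ne0$ with $|k|\le\sqrt W$. For all but a moderate number of primes $p$,
the coefficients of $\phi$, $P$, $Q$ are integral above $p$, while $t_k$ and the
extreme coefficients of $P$ and $Q$ are units above $p$. The points of $g$ are then
units above $p$, and
\[ \La(\phi^pu^{pk})\equiv t_k^p\not\equiv0\pmod p. \]
So $t_j\ne0$ for some $j$ in the interval $[pk,\,pk+(p-1)\deg\phi]$. There is a
moderate $X$, independent of $k$, such that more than $E$ primes $p\le X$ are
available. If $|k|>X\deg\phi$, the corresponding intervals are disjoint and lie in
$[-W/4,W/4]$, which is impossible. So we may take $k_0=X\deg\phi$.
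\end{proof}

\section{The density of a factor}

With $\phi$ and $t_k$ as in Theorem~\ref{const}, put
\[ G(u)=\sum_{|k|\le k_0}t_ku^{-k},\qquad \rho=\frac{G}{m\phi\omega}\in K(u). \]
We call $\rho$ the {\it density} of $g$. A quantity is {\it negligible} if its
absolute value is at most $\exp(-W^{1/4}/\ell^{O(1)})$. By Liouville's inequality, a
negligible algebraic number of moderate degree and height is zero.

Choose $y_0$ and $\ep$, with $1/\ep$ moderate, so that $y_0$ is at distance at least
$10\ep$ from the arguments of the non-zero roots of $\phi$. Take a box containing
$iy_0$ whose ends are at distances between $3\ep$ and $4\ep$ from it. On the box put
\[ T=\exp\big(-W^{1/4}(\zeta-y_0)^2\big), \]
and put $T=0$ elsewhere. This function is positive on the arc of $\Gamma$ in the box,
and negligible on the ends. The integrals below are taken along that arc.

\begin{lem}\label{count}
Let $\psi$ be holomorphic on the box, with $|\psi|\le\exp(\ell^{O(1)})$. Then, with
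negligible error,
\[ \La(T\psi)=\frac n{2\pi}\int T\psi\rho\,d\zeta. \]
\end{lem}

\begin{proof}
Apply Lemma~\ref{laurent} to $\varphi=T\psi/\phi$, with $N=\lfloor\sqrt W\rfloor$,
$X=\exp(2W^{1/4})$ and $\delta$ negligible. Together with Lemma~\ref{size}(3) for the
remote points, it shows that $\La(T\psi)$ differs negligibly from
\[ \La(\phi\varphi_N)=\sum_{|k|\le k_0}t_k\widehat\varphi(k). \]
In each $\widehat\varphi(k)$ move the path of integration to the arc. The ends
contribute negligibly, and we obtain $\frac1{2\pi i}\int G\varphi\,dz$. Finally,
$G\varphi\,dz=mT\psi\rho\,\omega\,dz=inT\psi\rho\,d\zeta$.
\end{proof}

\begin{thm}\label{rhoconst}
The density $\rho$ is constant.
\end{thm}

\begin{proof}
Take $\psi=\rho-\rho^*\circ\sigma$, which equals $2i\Im\rho$ on $\Gamma$. Taking real
parts in Lemma~\ref{count} shows that $\int T|\psi|^2d\zeta$ is negligible. On the
subarc $|\zeta-y_0|\le W^{-1/8}$ we have $T\ge1/e$, and the first two derivatives of
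$\psi$ are at most $\exp(\ell^{O(1)})$. Hence $\psi$ and its first derivative are
negligible there. By Lemma~\ref{schwarz}, the two functions
\[ \rho(u)-\rho^*(y),\qquad (\partial\rho)(u)-(\partial_*\rho^*)(y) \]
are negligible at $(u,y)=(u,u^*)$, for all $u$ on the subarc. So are their numerators
$F_1,F_2\in K[u,y]$, which have moderate degree and height.

Suppose that $\rho$ is not constant. Then every irreducible factor of $F_1$ involves
both variables. The resultant of $F_1$ and $F_2$ with respect to $y$ is a moderate
polynomial in $u$, negligible on the subarc. By Lagrange interpolation its
coefficients are negligible, and so they vanish. Thus $F_1$ and $F_2$ vanish on a
common irreducible curve of moderate degree, on which $u$ and $y$ are non-constant.

On this curve, differentiating $\rho(u)=\rho^*(y)$ gives
\[ (\partial\rho)(u)\,\omega(u)\frac{du}u=(\partial_*\rho^*)(y)\,\omega^*(y)\frac{dy}y. \]
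The first factors on the two sides are equal and non-zero. Cancelling them,
\[ \nu\,d\log(u/y)=d\log\big(R(u)R^*(y)\big). \]
On the smooth projective model of the curve, the residues on the right are moderate
in absolute value, and those on the left are integer multiples of $\nu$. So all the
residues vanish, and both $u/y$ and $R(u)R^*(y)$ are constant. This contradicts (a).
\end{proof}

The points of $f$ on the arc have spacing $2\pi/n$ in the coordinate $\zeta$. So the
sum of $T$ over them is $\frac n{2\pi}\int T\,d\zeta+O(1)$, and the main term is
$\gg nW^{-1/8}$. Lemma~\ref{count} with $\psi=1$ therefore gives
\begin{equation}\label{prop}
\bigg|\,\rho-\frac{\sum_{g(\alpha)=0}T(\alpha^m)}{\sum_{f(\alpha)=0}T(\alpha^m)}\,\bigg|<\frac1{10}.
\end{equation}

\begin{thm}\label{zeroone}
The density $\rho$ is $0$ or $1$.
\end{thm}

\begin{proof}
The derivation of (\ref{prop}) uses only the conclusions of Theorems~\ref{const}
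and~\ref{rhoconst}. These remain true when an automorphism of $K$ is applied to all
the data. So every conjugate of $\rho$ is within $1/10$ of the interval $[0,1]$, and
every conjugate of $\rho(1-\rho)$ has absolute value less than 1. It is enough to show
that $\rho$ is an algebraic integer.

Let $v$ be a finite place, and $\|\cdot\|$ the Gauss norm on $K(u)$ at $v$. Let
$|k|\le k_0$. If a point $u$ is remote at $v$, then $|\phi(u)u^k|_v\le\|\phi\|$ by
Lemma~\ref{size}(3). If it is not, then
$|\phi(u)u^k|_v\le\|\phi\|e^{(k_0+\deg\phi)/W}$. The value group of $K$ at $v$ has no
element strictly between $1$ and $2^{1/[K:\Q]}$. Hence $|t_k|_v\le\|\phi\|$, so that
$\|G\|\le\|\phi\|$, or
\[ |\rho|_v\,\|n-m\,\theta R/R\|\le1. \]
Since $\|\theta R/R\|\le1$ and $(n,m)=1$, it follows that $\rho$ is integral at all
places dividing $m$. By (b), there are two cases.

Case I: $D=1$, and the root $\gamma$ of $PQ$ is a root of unity. Then
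$n-m\,\theta R/R=((n\pm m)u-n\gamma)/(u-\gamma)$ has norm 1 at every finite place, and
we are done.

Case II: $PQ$ has a simple root $\gamma$ that is not a root of unity. We show that
$m\rho\in\Z$, which is sufficient. Write $\phi=(u-\gamma)^\mu\phi_1$ with
$\phi_1(\gamma)\ne0$, and put
\[ b_k=\La\big(\phi_1(u)(u/\gamma)^k\big)/\phi_1(\gamma). \]
The $\mu$-th forward difference of $b_k$ is $\gamma^{-k-\mu}t_k/\phi_1(\gamma)$. So
$b_k$ is given by a polynomial in $k$ of degree less than $\mu$ for
$k_0<k\le\sqrt W$, and by another for $-\sqrt W\le k\le-k_0$. By
Lemma~\ref{size}(2) and interpolation, all these $b_k$ have moderate height.

By (\ref{dob}) there is a $v$ with $\log|\gamma|_v\ge\ell^{-O(1)}$. Let
$\sqrt W/2\le k\le\sqrt W$. At $v$, the points with $|u|_v\le|\gamma|_v^{1/2}$
contribute negligibly to $b_k$. Each other point is remote, and so is within $e^{-W}$
of a root $\gamma'$ of $PQ$. With negligible error, it contributes $1$ if
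$\gamma'=\gamma$, and $0$ otherwise, because then $\phi_1(\gamma')=0$. Thus $b_k$
differs negligibly from a rational integer $b_+$ independent of $k$, and hence equals
it. So the first polynomial is the constant $b_+$. Using a $v$ with
$\log|\gamma|_v\le-\ell^{-O(1)}$, we find in the same way that the second polynomial
is a constant $b_-\in\Z$.

Consequently the numbers
\[ t'_k=\La((u-\gamma)\phi_1u^k)=\gamma^{k+1}\phi_1(\gamma)(b_{k+1}-b_k) \]
vanish for $k_0<|k|\le\sqrt W-1$. Put $G_1=\sum_{|k|\le k_0}t'_ku^{-k}$. Then
$G=(u-\gamma)^{\mu-1}G_1$, so $G_1=m\rho\,\phi_1\cdot(u-\gamma)\omega$. As $\gamma$ is
a simple zero or pole of $R$, the value of $(u-\gamma)\omega$ at $\gamma$ is
$\pm\gamma$. Therefore
\[ b_+-b_-=\sum_{|k|\le k_0}(b_{k+1}-b_k)
=\frac{G_1(\gamma)}{\gamma\phi_1(\gamma)}=\pm m\rho. \qedhere \]
\end{proof}

\section{Reducibility of polynomials with a large gap}

\begin{thm}\label{gap}
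Let $K\subset\C$ be a number field. There is a constant $C$, depending only on
$[K:\Q]$, with the following property. Let $P,Q\in K[u]$ be coprime polynomials of
joint height $h$, with $P(0)Q(0)\ne0$, that satisfy {\rm (a)} and {\rm (b)}. If
$(n,m)=1$ and
\[ n/m\ge(2+\deg PQ+h+\log n)^C, \]
then $x^nP(x^m)+Q(x^m)$ has at most one non-cyclotomic irreducible factor over $K$,
counted with multiplicity.
\end{thm}

\begin{proof}
We may replace $K$ by its Galois closure. Let $f=g_1g_2$ in $K[x]$; we show that one
of the two factors is cyclotomic. Choose the box of Section~4 so that it serves for
both factors. By (\ref{prop}), the sum of their densities is within $1/5$ of $1$. By
Theorem~\ref{zeroone}, one factor $g$ has density $0$. For this factor $G=0$, that is,
\begin{equation}\label{vanish}
\La(\phi u^k)=0\qquad\mbox{for all }|k|\le\sqrt W.
\end{equation}

Apply Lemma~\ref{reflect} again, now with a moderate $L\ge\ell+h(\phi)+\deg\phi$. For a
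point $u$ of $g$, put $\beta_u=(Z\Omega^*\phi)(u)$. By (\ref{basic}), we have
$|\beta_u|\le W^{O(L)}$ and $h(\beta_u)\ll L\log W$. By the lemma with $a=0$, there is
a Laurent polynomial $\Psi$ with moderate exponents such that
$\overline{\beta_u}=(Z^*\Omega\phi^*)(u^*)$ is within $W^{O(L)}e^{-\Delta}$ of
$\Psi(u)$ at every point. Now $\sum\beta_u\Psi(u)=0$ by (\ref{vanish}), and so
\[ \sum|\beta_u|^2\le W^{O(L)}e^{-\Delta}. \]
The conjugates of $\beta_u$ over $K$ all occur in this sum. So if $\beta_u\neq0$, the
product formula gives $\Delta\ll L\log W$, which as before is false for small $c_0$.

Hence $\beta_u=0$, and $u$ has moderate degree. Since $h(u)\le2\ell/\nu$, it follows
from (\ref{dob}) that $u$ is a root of unity. Thus $g$ is cyclotomic.
\end{proof}

\begin{rem}
{\rm For $m=1$, the term $\log n$ can be omitted at the cost of increasing $C$. This
gives the bound $n_0=(2+D+\log w)^{O(1)}$ of the Introduction. For pairs satisfying
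(a) and (b), it answers the question of \cite{SSS} apart from the exponent.}
\end{rem}

\section{Reducibility type of trinomials of large degree}

In this section $K$ is any number field, and
\[ f=x^n+Ax^m+B,\qquad A,B\in K\setminus\{0\},\qquad n\ge2m,\qquad(n,m)=1. \]
We put $\ell=3+h(A,B)+\log n$.

\begin{thm}\label{tri1}
There is a constant $C_1$, depending only on $[K:\Q]$, such that if
$n/m\ge\ell^{C_1}$, then $f$ is the product of an irreducible polynomial and a
cyclotomic polynomial of degree at most $2$. In particular, its reducibility type over
$K$ is $(n)$, $(1,n-1)$, $(2,n-2)$ or $(1,1,n-2)$.
\end{thm}

\begin{proof}
The pair $P=1$, $Q=Au+B$ satisfies (a) and (b). By Theorem~\ref{gap}, we need only show
that $f$ has at most two roots $\alpha$ on the unit circle, counted with multiplicity.
Such a root is determined by $u=\alpha^m$, which lies on the two distinct circles
$|u|=1$ and $|Au+B|=1$. If $\alpha$ is a multiple root, then $Au/B=-n/(n-m)$ is real,
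so the circles are tangent and $\alpha$ is the only such root. A trinomial has no
non-zero triple root.
\end{proof}

For the remaining values of $m$ we use ramification.

\begin{thm}\label{tri2}
Let $S$ be the set of prime ideals $\mathfrak p$ of $K$ with
$v_{\mathfrak p}(A)=0<v_{\mathfrak p}(B)$. Suppose that either
\begin{enumerate}
\item some $\mathfrak p\in S$ does not divide $\gcd(m,v_{\mathfrak p}(B))$; or
\item $S$ contains primes of two different residue characteristics.
\end{enumerate}
Then the conclusion of Theorem~\ref{tri1} holds whenever $n\ge\ell^{C_2}$, where $C_2$
depends only on $[K:\Q]$.
\end{thm}

\begin{proof}
By Theorem~\ref{tri1}, we may suppose that $n/m$ is moderate. Every root satisfies
$nh(\alpha)=h(A\alpha^m+B)\le mh(\alpha)+\ell$, so that $nh(\alpha)\le2\ell$. By
(\ref{dob}), each non-cyclotomic irreducible factor has degree at least
$n/\ell^{O(1)}$, and so their number is moderate. We must show that there is only one.

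Let $\mathfrak p\in S$ lie above $p$, and extend $v=v_{\mathfrak p}$ to an algebraic
closure of $K_{\mathfrak p}$. Write $\gcd(m,v(B))=p^sq$ with $p\nmid q$, and put
$\mu=m/q$. Then $p^s$, $q$ and $n/\mu$ are moderate. All roots of $f$ are integral at
$v$, and $m$ of them have valuation $v(B)/m$. For these roots $\xi=\alpha^n/B$ has
$v(\xi)\ge1$, and $A\alpha^m=-B(1+\xi)$. So
\begin{equation}\label{cluster}
\alpha^\mu=\eta\,(1+\xi)^{1/q},\qquad \eta^q=-B/A,
\end{equation}
where the binomial series has coefficients in $\Z_p$. Fix a value of $\eta$ that occurs
for at least $\mu$ roots, and call these roots {\it special}. None of them is a root of
unity.

Let $g$ be a non-cyclotomic irreducible factor of degree $d$, with $N_g$ special roots.
The field $K_{\mathfrak p}(\eta)$ is unramified over $K_{\mathfrak p}$, and conjugates
of special roots over it are special. So $N_g$ is a multiple of the denominator
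$\mu/p^s$ of $v(B)/m$.

Let $i$ run over the $d$ largest integers less than $n/\mu$, and define $j_i\in\Z$ by
$0\le k_i:=\mu i+nj_i<n$. Then $0\le j_i\le\mu d/n$. Let $\delta=\det(\alpha^{k_i})$,
with rows indexed by the roots $\alpha$ of $g$. In terms of $y=\alpha^\mu$,
\[ \alpha^{k_i}=y^i(-Ay^q-B)^{j_i}. \]
The lowest exponent of $y$ on the right is $i$, and the highest is
$i+qj_i\le k_i/\mu<n/\mu$. So $\delta$ is a non-zero multiple of $\det(y^i)$. The
values of $y$ are distinct, since $y$ determines $\alpha^n$ and $(n,\mu)=1$. Hence
$\delta^2$ is a non-zero element of $K$. Its height is at most
$2d(nh(\alpha)+\log d)$, and so $v(\delta)\ll n\ell$.

On the other hand, by (\ref{cluster}), the entries in the row of a special root are
\[ \alpha^{k_i}=\eta^i(B\xi)^{j_i}(1+\xi)^{i/q}=\sum_{j\ge j_i}c_{ij}\xi^j, \]
where the $c_{ij}$ do not depend on the root, and
$v(c_{ij}\xi^j)\ge j-j_i\ge\max(0,j-\mu d/n)$. Expand $\delta$ by multilinearity in
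these $N_g$ rows. A non-zero term uses distinct values of $j$, so
\[ v(\delta)\ge\sum_{0\le j<N_g}\max(0,j-\mu d/n). \]
Therefore $N_g\le\mu d/n+O(\sqrt{n\ell})$.

Summing over the non-cyclotomic factors with multiplicity, we have
$\sum N_g\ge\mu\ge\sum\mu d/n$. It follows that for every factor
\[ \Big|\frac dn-\frac{N_g}\mu\Big|\le\frac{\ell^{O(1)}}{\sqrt n},
\qquad \frac{N_g}\mu\in p^{-s}\Z. \]
In case (1) we may take $s=0$. In case (2) the two primes give two fractions close to
$d/n$, with moderate coprime denominators, and these must coincide. In either case
$d/n$ is within $\ell^{O(1)}/\sqrt n$ of an integer. As $d/n\ge\ell^{-O(1)}$, this
integer is $1$ if $C_2$ is large. So $d>n/2$, and there is only one such factor.
\end{proof}

\begin{cor}\label{rational}
There are absolute constants $c>0$ and $n_1$ such that the following holds for
$n\ge n_1$. Let $A,B$ be non-zero rationals whose numerators and denominators are at
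most $\exp(n^c)$ in absolute value, and let $n\geq 2m$, $(n,m)=1$. Suppose that either
\begin{enumerate}
\item $m\le n^{0.99}$; or
\item $A,B$ are coprime integers, and $|B|$ is not of the form $p^{pk}$ with $p$ prime
and $k\ge0$.
\end{enumerate}
Then $x^n+Ax^m+B$ is irreducible over $\Q$ after removal of a cyclotomic factor of
degree at most $2$.
\end{cor}

\begin{proof}
Here $\ell\ll n^c$. In case (1), apply Theorem~\ref{tri1}. In case (2), either $B$ has
two distinct prime factors, or $|B|=p^j$ with $p\nmid j$; apply Theorem~\ref{tri2}.
\end{proof}

\section{Concluding remarks}

All the constants are effective, though we have not computed them. As a consequence,
the reducibility type of $x^n+Ax+B\in\Q[x]$ can be found in time polynomial in the
binary length of $n$, $A$ and $B$. If $n<\ell^{C_1}$, factor the trinomial by the
algorithm of \cite{LLL}. Otherwise it suffices to evaluate it and its derivative at
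the roots of unity of orders $1,2,3,4,6$.

Three questions are not settled here. First, the arithmetic condition in
Theorem~\ref{tri2} should be unnecessary. It excludes, for example, $x^n+Ax^m\pm1$ with
$A\in\Z$, which is known to be irreducible when $|A|\ge n^2/3$ \cite{FV}. Second,
Schinzel's conjecture would imply that $n\gg1+h(A,B)$ suffices in Theorems~\ref{tri1}
and~\ref{tri2}, in agreement with the question of \cite{SSS}. Third, our method needs
roots of very small height. It says nothing when $h(A,B)$ is comparable with $n$ or
larger. That is the range in which one would have to decide the conjecture of Bremner
and Ulas~\cite{BU} that no trinomial $x^n+Ax+B\in\Q[x]$ with $n\ge4$ has type
$(1,1,1,n-3)$.

\begin{thebibliography}{99}

\bibitem{BNZ} J.~P. Bell, K.~D. Nguyen and U. Zannier, {\it D-finiteness, rationality,
and height}, Trans. Amer. Math. Soc. 373 (2020); arXiv:1905.06450.

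\bibitem{BP} E. Bombieri and J. Pila, {\it The number of integral points on arcs and
ovals}, Duke Math. J. 59 (1989), 337--357.

\bibitem{BU} A. Bremner and M. Ulas, {\it On the reducibility type of trinomials},
Acta Arith. 153 (2012); arXiv:1112.4267.

\bibitem{Do} E. Dobrowolski, {\it On a question of Lehmer and the number of irreducible
factors of a polynomial}, Acta Arith. 34 (1979), 391--401.

\bibitem{FFK} M. Filaseta, K. Ford and S. Konyagin, {\it On an irreducibility theorem of
A. Schinzel associated with coverings of the integers}, Illinois J. Math. 44 (2000),
633--643.

\bibitem{FV} V. Flammang and P. Voutier, {\it Properties of trinomials of height at
least $2$}, arXiv:2108.03393.

\bibitem{HB} D.~R. Heath-Brown, {\it The density of rational points on curves and
surfaces}, Ann. of Math. 155 (2002), 553--595.

\bibitem{LLL} A.~K. Lenstra, H.~W. Lenstra and L. Lov\'asz, {\it Factoring polynomials
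with rational coefficients}, Math. Ann. 261 (1982), 515--534.

\bibitem{Lj} W. Ljunggren, {\it On the irreducibility of certain trinomials and
quadrinomials}, Math. Scand. 8 (1960), 65--70.

\bibitem{SSS} W. Sawin, M. Shusterman and M. Stoll, {\it Irreducibility of polynomials
with a large gap}, Acta Arith. 192 (2020); arXiv:1803.10811.

\bibitem{Sch69} A. Schinzel, {\it Reducibility of lacunary polynomials I}, Acta Arith.
16 (1969), 123--159.

\bibitem{Sch93} A. Schinzel, {\it On reducible trinomials}, Dissertationes Math. 329
(1993); errata, Acta Arith. 73 (1995), 399--400.

\bibitem{Se} E.~S. Selmer, {\it On the irreducibility of certain trinomials}, Math.
Scand. 4 (1956), 287--302.

\end{thebibliography}
\end{document}
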